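# A short proof of Tartakoff's global analyticity theorem for rigid vector fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tartakoff proved global analytic hypoellipticity on a product of tori for second order operators that are built from rigid vector fields and satisfy a maximal estimate. We give a short, self-contained proof. One elementary inequality for exponential Fourier weights, applied twice, takes a distribution solution directly to an analytic one. The proof needs no preliminary $C^\infty$ regularity theorem, no microlocal analysis and no induction on derivatives.

## 1. Introduction

Let $\mathbb T^N=\mathbb T^m_x\times\mathbb T^n_t$, where $\mathbb T=\mathbb R/2\pi\mathbb Z$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\mathbb T^N)$ with normalized measure. Frequencies are $\zeta=(\xi,\tau)\in\mathbb Z^m\times\mathbb Z^n$, and $\|v\|_s^2=\sum_\zeta(1+|\zeta|^2)^s|\hat v(\zeta)|^2$.

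Let $X_0,\dots,X_r$ be real vector fields with analytic coefficients. We assume they are *rigid*, meaning that the coefficients do not depend on $t$:
$$
X_j=X_j'+\sum_{k=1}^n e_{jk}(x)\,\partial_{t_k},\qquad X_j'=\sum_{k=1}^m d_{jk}(x)\,\partial_{x_k}.
$$
Let
$$
P=\sum_{j,k=0}^r a_{jk}(x,t)X_jX_k+\sum_{j=0}^r b_j(x,t)X_j+c(x,t),
$$
where the coefficients are complex valued and real analytic on $\mathbb T^N$.

**Theorem.** *Assume that $X_0',\dots,X_r'$ span $\mathbb R^m$ at every $x\in\mathbb T^m$, and that*
$$
\|v\|^2+\sum_{j=0}^r\|X_jv\|^2\le C_0\big(|(Pv,v)|+\|v\|_{-1}^2\big)\qquad\text{for all }v\in C^\infty(\mathbb T^N).\tag{1}
$$
*If $u$ is a distribution on $\mathbb T^N$ and $Pu$ is analytic, then $u$ is analytic.*

This contains the main theorem of Tartakoff's paper [12, Theorem 1]. There $r=m$, the fields $X_1',\dots,X_m'$ are independent, and $X_0$ enters $P$ only through a term $b_0(t)X_0$. Also, (1) is assumed there in the stronger form with $|\operatorname{Re}(Pv,v)|$ on the right. The partly local results on model operators in [12, Theorems 2–4] are separate statements and are not treated here.

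### Earlier work

Cordaro and Himonas [9] proved the theorem for sums of squares of rigid fields satisfying Hörmander's bracket condition. Christ [7], and later Araújo, Ferra and Ragognette [2], passed from $C^\infty$ to analytic hypoellipticity for operators that commute with a compact group action. These results do not cover the operator $P$ above, whose coefficients depend on $t$.

To my knowledge, the simplest existing proof of the general statement is Tartakoff's own. It has three parts.

1. The solution is shown to be $C^\infty$. For this, [12] refers to the methods of earlier work of Tartakoff and of Hörmander. Hörmander's hypoellipticity theorem does not suffice: $\partial_x^2-1$ on $\mathbb T_x\times\mathbb T_t$ satisfies the hypotheses but is not locally hypoelliptic.
2. Microlocal analytic elliptic regularity reduces the problem to derivatives in $t$.
3. The commutators $[P,\partial_t^k]$ are expanded by Leibniz's rule, and the resulting recursion is iterated to obtain factorial bounds.

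Later papers treat nonlinear equations by majorant series [3], lower order perturbations of the Cordaro–Himonas operators [6], and other classes of operators satisfying bracket conditions [4, 5]. The proofs in [4, 5] again start from a smooth solution, reduce to the characteristic directions, and estimate high derivatives.

### What is new

The contribution is the proof. All three parts above are replaced by one lemma, used twice. Apart from Parseval's identity and elementary inequalities, we use only the following standard facts about Fourier coefficients on the torus:

- those of a distribution grow at most polynomially;
- a distribution is smooth exactly when they decay faster than every power;
- a distribution is analytic exactly when they decay exponentially.

Exponentials of Lipschitz functions as weights come from the work of Combes and Thomas [8] and Agmon [1] on decay of eigenfunctions. Truncating the weight is a standard device in that subject. Exponential weights in frequency were used to prove analyticity by Foias and Temam [11], and truncated ones have recently been applied to nonlocal elliptic equations in [10].

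What is specific here is the pair of weights. Each one rises and then falls, so it can be applied to a solution not yet known to be smooth. The bound obtained from the first weight is what allows the second to be used.

## 2. The weighted inequality

An *$\varepsilon$-weight* is an operator $W$ on distributions of the form
$$
\widehat{Wh}(\zeta)=e^{\varphi(\zeta)}\hat h(\zeta),
$$
where the exponent $\varphi:\mathbb Z^N\to\mathbb R$ is bounded above and satisfies $|\varphi(\zeta)-\varphi(\zeta')|\le\varepsilon|\zeta-\zeta'|$. Such an operator preserves $L^2$ and $C^\infty$. It satisfies $(Wh,v)=(h,Wv)$ for distributions $h$ and smooth $v$.

For $S\subset\mathbb Z^N$, put
$$
E_S(v)=\sum_{\zeta\in S}(1+|\zeta|^2)\,|\hat v(\zeta)|^2 .
$$

**Lemma.** *Let $Y=(Y_j)$ be a finite family consisting of the identity and some smooth vector fields, and put $\|v\|_Y^2=\sum_j\|Y_jv\|^2$. Suppose that $P=\sum_{j,k}Y_j^*\,g_{jk}\,Y_k$ with analytic functions $g_{jk}$, and that for some set $S$*
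$$
\|v\|_Y^2\le C\big(|(Pv,v)|+E_S(v)\big)\qquad\text{for all }v\in C^\infty(\mathbb T^N).\tag{2}
$$
*Then there is $\varepsilon_0>0$ with the following property. Let $u$ be a distribution with $Pu=f\in L^2$. Let $W$ be an $\varepsilon_0$-weight that commutes with every $Y_j$, and assume that $Wu$ is smooth. Then*
$$
\|Wu\|^2\le 2C^2\|Wf\|^2+2C\,E_S(Wu).\tag{3}
$$

*Proof.* Let $W$ be an $\varepsilon$-weight, $g$ an analytic function, and $h$ a distribution with $Wh\in L^2$. The Fourier coefficient of $[W,g]h=W(gh)-gWh$ at $\zeta$ is
$$
\sum_\eta \hat g(\eta)\,\big(e^{\varphi(\zeta)-\varphi(\zeta-\eta)}-1\big)\,\widehat{Wh}(\zeta-\eta).
$$
The middle factor has modulus at most $e^{\varepsilon|\eta|}-1$. The triangle inequality in $\ell^2$ therefore gives
$$
\|[W,g]h\|\le\kappa_g(\varepsilon)\|Wh\|,\qquad \kappa_g(\varepsilon)=\sum_\eta|\hat g(\eta)|\big(e^{\varepsilon|\eta|}-1\big).\tag{4}
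$$
Since $\hat g$ decays exponentially, $\kappa_g(\varepsilon)\to0$ as $\varepsilon\to0$. Choose $\varepsilon_0$ so that $C\sum_{j,k}\kappa_{g_{jk}}(\varepsilon_0)\le\frac14$.

Now let $u$ and $W$ be as in the statement, and put $v=Wu$. Since $W$ commutes with each $Y_j$,
$$
(Wf,v)=(Pu,Wv)=\sum_{j,k}(Wg_{jk}Y_ku,\,Y_jv),\qquad (Pv,v)=\sum_{j,k}(g_{jk}WY_ku,\,Y_jv).
$$
Subtract, and apply (4) with $h=Y_ku$, for which $Wh=Y_kv$. This gives
$$
C|(Pv,v)|\le C\|Wf\|\,\|v\|+\tfrac14\|v\|_Y^2\le C^2\|Wf\|^2+\tfrac12\|v\|_Y^2 ,
$$
where we used $\|v\|\le\|v\|_Y$. Inserting this in (2) proves (3). $\square$

## 3. Proof of the theorem

### Two ways to apply the lemma

**(a) Coordinate fields.** Take $Y=(I,\partial_{x_1},\dots,\partial_{x_m},\partial_{t_1},\dots,\partial_{t_n})$, so that $\|v\|_Y=\|v\|_1$. Every second order operator with analytic coefficients has the form required in the lemma. *Every weight commutes with this family.*

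By the spanning hypothesis and compactness, $|\nabla_xv|^2$ is bounded pointwise by a constant times $\sum_j|X_j'v|^2$, hence by a constant times $\sum_j|X_jv|^2+|\nabla_tv|^2$. So (1) gives, for some $C_1\ge1$,
$$
\|v\|_1^2\le C_1|(Pv,v)|+C_1\sum_\zeta(1+|\tau|^2)|\hat v(\zeta)|^2 .
$$
Put $M=\sqrt{2C_1}$ and
$$
\Gamma=\{\zeta:\ |\xi|\le M(1+|\tau|)\}.
$$
Outside $\Gamma$ we have $C_1(1+|\tau|^2)\le\frac12|\xi|^2$, so those terms can be absorbed on the left. Thus (2) holds with $S=\Gamma$.

**(b) The given fields.** Take $Y=(I,X_0,\dots,X_r)$. Since $X_j^*=-X_j-\operatorname{div}X_j$, we have
$$
aX_jX_kv=-X_j^*(aX_kv)+(X_j^*a)X_kv
$$
for every analytic function $a$. So $P$ again has the required form. *By rigidity, every weight whose exponent depends only on $\tau$ commutes with this family.*

Let $B$ be the finite set $\{\zeta:|\zeta|^2\le2C_0\}$. Then $C_0\|v\|_{-1}^2\le\frac12\|v\|^2+C_0E_B(v)$. Thus (1) gives (2) with $S=B$.

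### Two weights

Let $u$ be a distribution with $f=Pu$ analytic. Fix $\varepsilon>0$ so small that the lemma applies to $2\varepsilon$-weights in both (a) and (b), and that
$$
F^2:=\sum_\zeta e^{4\varepsilon|\zeta|}|\hat f(\zeta)|^2<\infty .
$$
Put $\delta=\varepsilon/(2M)$, so that $\delta\le\varepsilon$. For $R\ge0$ define
$$
\varphi_R(\zeta)=\delta\min(|\xi|,\,R-|\xi|)-\varepsilon|\tau|,\qquad
\psi_R(\zeta)=2\varepsilon\min(|\tau|,\,R-|\tau|).
$$
Both functions are bounded above, $2\varepsilon$-Lipschitz, and at most $2\varepsilon|\zeta|$. Each therefore defines a $2\varepsilon$-weight $W$ with $\|Wf\|\le F$.

**Step 1.** Let $W$ have exponent $\varphi_R$. Since $\varphi_R\le\delta R-\delta|\xi|-\varepsilon|\tau|$ and $\hat u$ grows at most polynomially, $Wu$ is smooth.

On $\Gamma$ we have $\delta|\xi|\le\frac\varepsilon2(1+|\tau|)$, and hence $\varphi_R\le\frac\varepsilon2(1-|\tau|)$. Therefore
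$$
E_\Gamma(Wu)\le\sum_\tau e^{\varepsilon(1-|\tau|)}\sum_{|\xi|\le M(1+|\tau|)}(1+|\zeta|^2)|\hat u(\zeta)|^2 .
$$
The right side does not depend on $R$. It is finite because the inner sum grows at most polynomially in $\tau$.

The lemma, in case (a), gives $\|Wu\|\le A$ with $A$ independent of $R$. In particular, $e^{\varphi_R(\zeta)}|\hat u(\zeta)|\le A$ for all $\zeta$ and all $R$. Taking $R=2|\xi|$, we obtain
$$
|\hat u(\xi,\tau)|\le A\,e^{-\delta|\xi|+\varepsilon|\tau|}.\tag{5}
$$

**Step 2.** Now let $W$ have exponent $\psi_R$, which depends only on $\tau$. Since $\psi_R\le2\varepsilon(R-|\tau|)$, the bound (5) gives
$$
|\widehat{Wu}(\xi,\tau)|\le A\,e^{2\varepsilon R}\,e^{-\delta|\xi|-\varepsilon|\tau|},
$$
so $Wu$ is smooth. Since $B$ is finite and $\psi_R\le2\varepsilon|\tau|$, the term $E_B(Wu)$ is bounded independently of $R$.

The lemma, in case (b), gives $\|Wu\|\le A'$ with $A'$ independent of $R$. Taking $R=2|\tau|$, we obtain
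$$
|\hat u(\xi,\tau)|\le A'\,e^{-2\varepsilon|\tau|}.\tag{6}
$$

Multiplying (5) by (6) yields
$$
|\hat u(\xi,\tau)|^2\le AA'\,e^{-\delta|\xi|-\varepsilon|\tau|}.
$$
Hence $u$ is analytic. $\blacksquare$

**Remark.** The proof also applies to $P+Z$, where $Z$ is any differential operator of order at most two with analytic coefficients depending only on $x$, provided (1) is assumed for $P+Z$. Case (a) is unchanged. In case (b) the weights commute with $Z$, so $Z$ cancels in the difference $(Wf,v)-((P+Z)v,v)$ in the proof of the lemma. In particular, in Tartakoff's setting, the term $\|X_0v\|^2$ may be dropped from (1) when $b_0$ is constant.
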